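\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\s{\sigma}
\def\kn#1{\langle #1\rangle}

\title{A Note on quasipositive knots and pure braid commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} S.~Baader proved that the Vassiliev invariants of any knot,
up to any given order, are shared by a quasipositive knot. We give a short
proof of this theorem which uses neither $C_n$-moves nor diagrams. It consists
of two commutator calculations in the braid groups. The first raises the
exponent sum of a braid, the second makes the braid quasipositive.
\end{abstract}

\maketitle

Let $B_m$ be the braid group on $m$ strands, with standard generators
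$\s_1,\ldots,\s_{m-1}$. Products of conjugates of the $\s_i$ are called
quasipositive, and so are their closures. By the work of L.~Rudolph
(\cite{Ru2}) and of M.~Boileau and S.~Orevkov (\cite{BO}), these closures are
exactly the links in which complex algebraic curves meet the unit sphere of
$\C^2$ transversally. We call two oriented knots \emph{$n$-equivalent} if
every Vassiliev invariant of order at most $n$, with values in any abelian
group, takes the same value on both. The purpose of this note is to give an
elementary proof of the following theorem of S.~Baader (\cite{Ba}).

\begin{theorem} Let $n$ be a natural number. Every oriented knot $K$ is
$n$-equivalent to a quasipositive knot $Q$.
\end{theorem}

The theorem answers a question of A.~Stoimenow (\cite{St}); its analogue for
the Alexander polynomial is due to Rudolph (\cite{Ru1}). The only earlier proof
we know is Baader's. It follows a construction of Y.~Ohyama (\cite{O}) and
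corrects the invariants order by order with $C_n$-moves. It depends on
K.~Habiro's characterization of $n$-equivalence by such moves (see \cite{Ha}),
on the formula of Ohyama and T.~Tsukamoto for the effect of one move
(\cite{OT}), and on a diagrammatic criterion for quasipositivity, which has to
be met for every pattern of a move.

None of these results is needed here. We also proceed order by order, but along
the lower central series of the pure braid group. This setting is due to
T.~Stanford (\cite{S1}, \cite{S2}). Our first step adapts the device by which he
constructs inverses of knots up to $n$-equivalence: a pure braid is slid
sideways by conjugation, at the cost of a deeper commutator (\cite{S2},
proposition~1.37 and theorem~1.41). Our second step is a variant of the
classical argument showing that, in a nilpotent group with generators
$g_1,\ldots,g_r$, every element of the commutator subgroup has the form
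$[x_1,g_1]\cdots[x_r,g_r]$ (see \cite{Se}, chapter~1).

We write $[g,h]=ghg^{-1}h^{-1}$, and $e(b)$ for the exponent sum of a braid
$b$. The pure braid group $P_m$ is generated by the conjugates of $\s_1^2$ in
$B_m$. The terms $\gamma_1P_m=P_m$, $\gamma_{d+1}P_m=[\gamma_dP_m,P_m]$ of its
lower central series are normal in $B_m$. We regard $B_m$ as a subgroup of
$B_{m+1}$ as usual, and let $s\colon B_m\to B_{m+1}$ be the shift
$\s_i\mapsto\s_{i+1}$. Put $\delta_m=\s_1\s_2\cdots\s_{m-1}$. The braid
relations give $\delta_m\s_i\delta_m^{-1}=\s_{i+1}$ for $i\leqslant m-2$. Hence
$\s_1$ and $\delta_m$ generate $B_m$, and $\delta_{m+1}b=s(b)\delta_{m+1}$ for
all $b\in B_m$.

For $p\in P_m$, let $\kn{p}$ be the closure of $p\delta_m$. It is a knot, and
passing from $m$ to $m+1$ does not change it, this being a Markov move. Every
oriented knot arises in this way: it is a closed braid by Alexander's theorem
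(see \cite{Bi}), and after a conjugation this braid has the permutation of
$\delta_m$. For $p,q\in P_m$ we have the two rules
\begin{align}
\kn{pq}&=\kn{q\,s(p)},\label{slide}\\
\kn{s(p)\,\s_1^{-2}}&=\kn{p}.\label{markov}
\end{align}
Indeed, $pq\delta_{m+1}$ is conjugate to
$q\delta_{m+1}p=q\,s(p)\delta_{m+1}$. In the braid
$s(p)\s_1^{-2}\delta_{m+1}=s(p)\s_1^{-1}s(\delta_m)$ the generator $\s_1$ occurs
only once, and removing this crossing by a Markov move at the first strand
leaves $p\delta_m$.

All we need to know about Vassiliev invariants is the following observation of
Stanford (\cite{S1}). We include its proof.

\begin{lemma} If $p\in P_m$ and $c\in\gamma_{n+1}P_m$, then $\kn{cp}$ and
$\kn{p}$ are $n$-equivalent.
\end{lemma}

\begin{proof}
Let $v$ be an invariant of order at most $n$. Evaluate it on a braid by taking
the closure, with value $0$ if this is not a knot, and extend linearly to
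$\Z B_m$. Let $J$ be the two-sided ideal generated by the differences
$\s_i-\s_i^{-1}$. Then $J^{n+1}$ is spanned by the resolutions of singular
braids with $n+1$ double points, so $v$ vanishes on $J^{n+1}$. Since
$\s_1^2-1\in J$, we have $P_m\subset 1+J$. The braids in $1+J^d$ form a group,
so the identity
$$[g,h]-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}$$
gives $\gamma_dP_m\subset 1+J^d$ by induction on $d$. Thus $v$ vanishes on
$(c-1)p\delta_m$.
\end{proof}

\begin{proof}[Proof of theorem~1]
We may assume $n\geqslant 1$. Write $K=\kn{p}$ with $p\in P_m$ and
$m\geqslant 2$.

\smallskip
In the first step we show that \emph{$\kn{p}$ is $n$-equivalent to $\kn{u}$,
for some pure braid $u$ with $e(u)=e(p)+2$}. The idea is to reach the left side
of \eqref{markov} up to a deep commutator. For every $d\geqslant 1$ we find
$c\in\gamma_dP_{m+d-1}$ and $u\in P_{m+d-1}$ such that
$$\kn{p}=\kn{c\,s(u)\,\s_1^{-2}}\qquad\text{and}\qquad e(cu)=e(p)+2.$$
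For $d=1$, take $c=p\s_1^2$ and $u=1$. Given $c$ and $u$ for some $d$, put
$w=s(u)\s_1^{-2}$. By \eqref{slide},
$$\kn{p}=\kn{cw}=\kn{w\,s(c)}=\kn{[w,s(c)]\,s(cu)\,\s_1^{-2}},$$
so the braids $[w,s(c)]$ and $cu$ serve for $d+1$. For $d=n+1$ we have $e(c)=0$,
and the lemma shows that $\kn{p}$ is $n$-equivalent to
$\kn{s(u)\s_1^{-2}}=\kn{u}$. This completes the first step. By repeating it, we
may assume from now on that $e(p)\geqslant 2$.

\smallskip
In the second step the number $m$ of strands is fixed, and we write
$\delta=\delta_m$, $\gamma_d=\gamma_dP_m$ and $\gamma_0=P_m$. For
$x,y,z\in P_m$, the braid
$$q(x,y,z)=z\,(x\s_1^2x^{-1})\,(y\s_1y^{-1})\,
\s_1^{e(p)-2}\s_2\cdots\s_{m-1}\,z^{-1}$$
is quasipositive. It has the same exponent sum as $p\delta$ and, since $e(p)$
is even, the same permutation. We show that \emph{for every $d\geqslant 1$ there
are $x,y,z\in P_m$ and $c\in\gamma_d$ with $p\delta=c\,q(x,y,z)$}. For $d=n+1$
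this proves the theorem: the closure $Q=\kn{c^{-1}p}$ of $q(x,y,z)$ is
$n$-equivalent to $\kn{p}$, by the lemma.

For $d=1$, any $x,y,z$ will do. Suppose that $p\delta=c\,q(x,y,z)$ with
$c\in\gamma_d$, and note that $e(c)=0$. We calculate in $B_m/\gamma_{d+1}$. The
abelian normal subgroup $A=\gamma_d/\gamma_{d+1}$ commutes with all pure braids,
so the action of a braid on $A$ by conjugation depends only on its permutation.
For $\xi\in\gamma_{d-1}$ and $\eta,\zeta\in\gamma_d$ we therefore have
\begin{equation}\label{vary}
q(x\xi,\,y\eta,\,\zeta z)=[\xi,\s_1^2]\,[\eta,\s_1]\,[\zeta,\delta]\;q(x,y,z).
\end{equation}
Indeed, $\xi$ and $\eta$ replace the middle terms $\s_1^2$ and $\s_1$ of the two
parentheses by $[\xi,\s_1^2]\s_1^2$ and $[\eta,\s_1]\s_1$. These commutators lie
in $A$ and have only pure braids to their left, so they move to the front.
Finally, $\zeta b\zeta^{-1}=[\zeta,\delta]\,b$ for every braid $b$ with the
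permutation of $\delta$.

Let $H\subset A$ be the set of all products
$[\xi,\s_1^2][\eta,\s_1][\zeta,\delta]$. It suffices to show that $c\in H$, for
then \eqref{vary} yields a braid $q(x\xi,y\eta,\zeta z)$ which equals $p\delta$
modulo $\gamma_{d+1}$. By the identity $[gh,b]=g[h,b]g^{-1}[g,b]$, each of the
three commutators is a homomorphism in its first entry, so $H$ is a subgroup of
$A$. The braids $b$ such that $bab^{-1}\in aH$ for all $a\in A$ form a group.
This group contains $\s_1$ and $\delta$, by the definition of $H$, so it is all
of $B_m$. In other words, \emph{elements of $A$ which are conjugate under $B_m$
are equal modulo $H$}.

If $d=1$, then $c$ is a product of conjugates of $\s_1^{\pm2}$, so it equals
$\s_1^{e(c)}=1$ modulo $H$. If $d\geqslant 2$, then $A$ is generated by the
commutators $[g,h]$ with $g\in\gamma_{d-1}$ and $h\in P_m$. As
$[g,hh']=[g,h][g,h']$ in $A$, those with $h$ conjugate to $\s_1^2$ suffice. Each
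of them is conjugate to an element $[\xi,\s_1^2]$ of $H$, so $H=A$. In both
cases $c\in H$.
\end{proof}

\begin{remarks}\quad
\begin{enumerate}
\item Rule \eqref{markov} lowers $e(p)$ by two without changing the knot, so we
can always arrange $e(p)=2$. Then $Q$ is the closure of a braid
$$x\s_1^2x^{-1}\cdot y\s_1y^{-1}\cdot\s_2\cdots\s_{m-1},\qquad x,y\in P_m.$$
Baader notes that his knots have, in addition, unknotting number at most one. We
do not claim this for ours, and we do not address his question whether $Q$ can be
chosen strongly quasipositive.

\item The proof leads from $K$ to $Q$ by isotopies and finitely many insertions
of braids from the groups $\gamma_{n+1}P_m$. Every such insertion can be carried
out by $C_{n+1}$-moves (\cite{Ha}, section~5.3). So every knot can be made
quasipositive by $C_{n+1}$-moves, and Vassiliev invariants play no part in this
argument. A direct proof of this fact was asked for in remark~2 of the preprint
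version of~\cite{Ba}.

\item The extra strands in the first step cannot be avoided. For $p=1\in P_2$,
that step produces a braid $u\in P_{n+1}$ with $e(u)=2$, such that $\kn{u}$ is
$n$-equivalent to the trivial knot. There is no such $u$ in $P_n$: by a theorem
of O.~Dasbach and X.-S.~Lin (\cite{DL}), a braid on $n$ strands whose closure is
$n$-equivalent to the trivial knot has exponent sum less than~$n$.
\end{enumerate}
\end{remarks}

\bigskip
\end{document}
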